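# Sharp Rates for Optimal Recovery of Bandlimited Functions from Nonuniform and Noisy Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a function bandlimited to $[-\delta,\delta]$ can be recovered from samples on an arbitrary separated set, at an arbitrary noise level $\varepsilon\ge0$. For $N$ samples, the optimal worst-case error at a point $x$ away from the nodes is $e^{-v(x)}$ up to a factor polynomial in $N$. Here $v$ solves a double obstacle problem for the half-Laplacian, with obstacles $0$ and $\log(1/\varepsilon)$, forced by the sampling density minus the Nyquist density. A version with constants independent of $N$ covers infinite sets. For exact nonuniform oversampling we find the error at every real point up to constant factors, and we give an elementary interpolation formula that attains it between the nodes.

For equispaced samples we answer both open questions of Huang and Zhang, with a stable optimal regularized Shannon formula and an optimal one-sided formula. We also show that H. J. Landau's extrapolation range is sharp, and that from an infinite noisy past one can extrapolate up to distance $\pi^{-1}\cot(\delta/2)\log(1/\varepsilon)$ and no further.

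## 1. Introduction

By the sampling theorem, the exact values of a bandlimited function on a sufficiently fine lattice determine the function. Measured data are finite in number, often irregularly placed, and never exact. The basic problem of optimal recovery [11] in this setting is to say how much such data reveal about the value at a given point.

Let $\mathcal B_\delta$ be the Paley–Wiener space of continuous $f\in L^2(\mathbb R)$ whose unitary Fourier transform $\widehat f$ is supported in $[-\delta,\delta]$. For a set of nodes $X\subset\mathbb R$ and a noise level $0\le\varepsilon<1$, the optimal error at $x\in\mathbb R$ is
$$
\rho_{X,\delta,\varepsilon}(x):=\inf_{\mathcal A}\ \sup\Bigl\{|f(x)-\mathcal A(\tilde f)|:\ f\in\mathcal B_\delta,\ \|f\|_2\le1,\ \sup_{\xi\in X}|\tilde f(\xi)-f(\xi)|\le\varepsilon\Bigr\}.
$$
The infimum is over all maps $\mathcal A$ of the data $\tilde f$. We write $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$. The letters $c,C$ denote positive absolute constants, and $\asymp$ means equality up to such constants.

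Most earlier estimates concern exact samples on or near $J_n=\{-n+1,\dots,n\}$, with $x\in[0,1]$ and $0<\delta<\pi$.

- **Regularized Shannon formulas** $\sum_{j\in J_n}f(j)\operatorname{sinc}(x-j)\phi(x-j)$. Gaussian windows [13, 2003], [12, 2009] give the exponential factor $e^{-(\pi-\delta)n/2}$, and sinh windows [7, 2022] give $e^{-(\pi-\delta)n}$. The kernels of Chen and Zhang [2, 2026] improve the exponent, at $\delta=\pi/2$ from $1.571$ to $1.626$.

- **Nonuniform nodes.** Weighted Lagrange interpolation was used by Selva [15, 2009]. The Gaussian and sinh exponents were extended to perturbed and periodic nodes in [18, 2025] and [5, 2026].

- **The optimal error.** Huang and Zhang [4, 2026] proved that the optimal uniform errors on $[0,1]$, from $J_n$ and from $\{-N+1,\dots,0\}$ respectively, are
$$
\rho_{n,\delta}\asymp n^{-1/2}\tan^{2n+1/2}\frac\delta4,\qquad \rho^-_{N,\delta}\asymp\sqrt\delta\,\sin^N\frac\delta2. \tag{1.1}
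$$
The first exponent is $1.763$ at $\delta=\pi/2$. They asked whether a stable regularized Shannon formula attains $\rho_{n,\delta}$, and whether there is a one-sided formula of this kind with exponentially small error.

- **Extrapolation.** Landau [9, 1986] showed that $N$ exact consecutive samples allow exponentially accurate extrapolation over a distance $bN$ whenever $b<(\csc(\delta/2)-1)/2$. He also showed that noise limits the distance to the order of $\log(1/\varepsilon)$.

Our main objective is to determine $\rho_{X,\delta,\varepsilon}(x)$ for all separated $X$ and all $\varepsilon$. After a dilation we may assume that distinct nodes are at least $1$ apart and that $0<\delta\le\pi$. Let $\kappa$ be the indicator function of $X+(-\frac12,\frac12]$, and put $h=\log(1/\varepsilon)\in(0,\infty]$. For finite $X$, let $v_\delta$ minimize
$$
\mathcal J(v):=\frac12\int_{\mathbb R}|\omega|\,|\widehat v(\omega)|^2d\omega-\int_{\mathbb R}(\pi\kappa-\delta)\,v\,dt,\qquad v\in H^{1/2}\cap L^1,\quad 0\le v\le h. \tag{1.2}
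$$
For infinite $X$, let $v_\delta$ be the increasing limit over finite subsets. Theorem 2.6 states that for all $x\in\mathbb R$ and $0<\eta<\delta$,
$$
c\,\eta^{5}\min\{1,\operatorname{dist}(x,X)\}\,e^{-v_{\delta-\eta}(x)}\ \le\ \rho_{X,\delta,\varepsilon}(x)\ \le\ C\eta^{-5}e^{-v_{\delta+\eta}(x)}. \tag{1.3}
$$
No density or regularity of $X$ is assumed. For $N$ nodes, (1.3) gives $\rho=e^{-v_\delta}$ up to a factor $C(N/\delta)^{5}$ away from the nodes. Thus one convex problem governs interpolation, the filling of gaps, extrapolation, and the effect of noise on each of them.

The second objective is to remove the polynomial factor for exact oversampling. Suppose that consecutive nodes are at most $\pi/\delta$ apart, with no separation assumed. Theorem 3.5 gives
$$
\rho_{X,\delta,0}(x)\asymp |G(x)|/\sqrt{d(x)},\qquad x\in\mathbb R,
$$
where $G$ is an elementary function and $d$ is an explicit length. Between the extreme nodes, this error is attained up to a constant by $\sum_jf(x_j)G(x)/\bigl(G'(x_j)(x-x_j)\bigr)$.

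In Section 4 we solve (1.2) for equispaced nodes. This gives the exponent at every point and every noise level, and shows that Landau's range cannot be enlarged. For the infinite past $X=\{0,-1,-2,\dots\}$ and fixed $\delta<\pi$ we obtain, uniformly in $x\ge1$ as $\varepsilon\to0$,
$$
\rho_{X,\delta,\varepsilon}(x)=\varepsilon^{\Theta_\delta(x/L)}\Bigl(\log\frac1\varepsilon\Bigr)^{O(1)},\qquad L=\frac1\pi\cot\frac\delta2\,\log\frac1\varepsilon. \tag{1.4}
$$
The function $\Theta_\delta$ is elementary. It decreases from $1-\delta/\pi$ to $0$ on $[0,1]$ and vanishes afterwards. Theorem 4.5 answers both questions of [4] affirmatively.

The proofs rest on two constructions.

- *Rounding the solution of the obstacle problem.* We turn $v_\delta$ into an entire function whose zeros are some of the nodes together with auxiliary points. This function supplies both a signal that the data cannot detect and an interpolation formula. Subharmonic envelopes and the rounding of counting functions are classical in Beurling–Malliavin theory [8]. The obstacle $h$ plays the role of the constraint in the equilibrium problems of Rakhmanov [14] and Dragnev–Saff [3].

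- *An explicit de Branges space.* For exact oversampling we identify, with equivalent norms, the whole space of functions vanishing on $X$. Discretization at centres of mass is familiar from Totik [17], and zeros shifted off the real axis from Lyubarskii and Seip [10].

Two questions remain open.

1. What is the exact algebraic prefactor in the presence of noise?
2. Is there an analogue of (1.3) for multiband spectra or in several variables?

## 2. Sharp rate for arbitrary noisy samples

In this section distinct nodes are at least $1$ apart and $0<\delta\le\pi$. Until Subsection 2.4, $X$ is finite with $N\ge1$ points. The *cell* of a node $\xi$ is $(\xi-\frac12,\xi+\frac12]$.

We write $z=t+iy$. We denote the Poisson kernel by $P_y$ and the Fourier multiplier $|\omega|$ by $|D|$. For real functions put
$$
\mathcal D(v,w):=\langle|D|v,w\rangle=\frac1{2\pi}\iint\frac{(v(s)-v(t))(w(s)-w(t))}{(s-t)^2}\,ds\,dt,\qquad \mathcal D(v):=\mathcal D(v,v).
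$$
For any bandwidth $\ge\pi$, the minimizer of (1.2) is clearly $0$.

### 2.1. The obstacle problem

The first inequality in (2.1) below is of Lewy–Stampacchia type.

**Lemma 2.1.** *Problem (1.2) has a unique minimizer $v$. It is continuous, vanishes at infinity, and satisfies $|P_y*v-v|\le\pi y$. The distribution $\sigma:=(\delta+|D|v)/\pi$ is a function, and almost everywhere*
$$
0\le\sigma\le1,\qquad \sigma\le\kappa\ \text{ on }\{v>0\},\qquad\sigma\ge\kappa\ \text{ on }\{v<h\}. \tag{2.1}
$$

*Proof.* Splitting the frequencies at $|\omega|=r$ gives $\|w\|_2^2\le r\|w\|_1^2/\pi+\mathcal D(w)/r$. Taking $r$ small, we get for admissible $w$
$$
\mathcal J(w)\ge\tfrac14\mathcal D(w)+\tfrac\delta2\|w\|_1-K, \tag{2.2}
$$
where $K$ depends only on $\delta$ and $\|\kappa\|_2$. Weak compactness and Fatou's lemma give a minimizer, and strict convexity gives uniqueness.

On all real $w\in H^{1/2}\cap L^1$ define
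$$
\widetilde{\mathcal J}(w):=\tfrac12\mathcal D(w)-(\pi-\delta)\int\kappa\min\{w,h\}+\delta\int(1-\kappa)\,w^+.
$$
This agrees with $\mathcal J$ on admissible functions, and no term increases when $w$ is truncated to $[0,h]$. Hence $v$ minimizes $\widetilde{\mathcal J}$ without constraints. Comparing $v$ with $v\pm r\varphi$ for test functions $\varphi\ge0$ and letting $r\downarrow0$ gives $-\delta\le|D|v\le\pi-\delta$. Thus $0\le\sigma\le1$.

Since $\partial_y(P_y*v)=-P_y*|D|v$, we have $|P_y*v-v|\le\pi y$. So $v$ is a uniform limit of functions in $C_0(\mathbb R)$. Variations $v-r\varphi$ supported in the open set $\{v>0\}$, and $v+r\varphi$ supported in $\{v<h\}$, give the rest of (2.1). $\square$

**Lemma 2.2.**

(i) *The minimizer increases with $X$ and with $h$, and decreases with $\delta$. Raising $h$ by $r$ raises it by at most $r$.*

(ii) *For $\eta>0$, we have $v_\delta-v_{\delta+\eta}\le4N\eta/\delta$.*

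*Proof.* (i) Take two problems with $\pi\kappa_1-\delta_1\le\pi\kappa_2-\delta_2$ and $h_1\le h_2+r$, where $r\ge0$. Let $w$ be the first minimizer minus the second. Where $w>r$, the first is positive and the second is below $h_2$, so $|D|w\le0$ there by (2.1). Hence
$$
\mathcal D\bigl((w-r)^+\bigr)\le\mathcal D\bigl(w,(w-r)^+\bigr)\le0,
$$
and $w\le r$.

(ii) We may assume $\delta+\eta\le\pi$. By (2.1),
$$
0\le\mathcal D(v_\delta,\min\{v_\delta,r\})\le\int(\pi\kappa-\delta)\min\{v_\delta,r\}.
$$
Dividing by $r$ and letting $r\downarrow0$ shows that $\{v_\delta>0\}$ has measure at most $\pi N/\delta$.

Put $w=v_\delta-v_{\delta+\eta}\ge0$. By (2.1), $|D|w\le\eta$ on $\{w>0\}$. Almost everywhere on $\{w=0\}$ we have $|D|w=\lim_{y\downarrow0}(w-P_y*w)/y\le0$. Therefore
$$
w\le P_y*w+\eta y\le\frac{N}{\delta y}\|w\|_\infty+\eta y.
$$
Take $y=2N/\delta$. $\square$

### 2.2. Upper bound

The next lemma is used for both bounds. Fix $x\in\mathbb R$ and $T\ge1$, and write $\langle t\rangle:=1+|t-x|/T$.

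**Lemma 2.3 (Rounding).** *Let $v=v_\delta$. There are a $\frac12$-separated set $Z\subset\mathbb R$ and an entire function $S$, with simple zeros at $Z$ and no other zeros, such that:*

(a) *if $\lambda\in Z\setminus X$, then $v(\lambda)=0$ and $|\lambda-x|\ge\frac12$;*

(b) *if $\xi\in X\setminus Z$, then $v(\xi)\ge h-3\pi$; in particular, $X\subset Z$ when $\varepsilon=0$;*

(c) *for $|y|\le1$ and $z\notin Z$,*
$$
c\,T^{-2}\langle t\rangle^{-4}\le\frac{|S(z)|\,e^{v(t)}}{\min\{1,\operatorname{dist}(z,Z)\}}\le C\,T^2\langle t\rangle^4;
$$

(d) $\bigl|\log|S(z)|-\delta|y|\bigr|\le4\log|z|+O(1)$ *as $z\to\infty$ with $\operatorname{dist}(z,Z)\ge\frac14$.*

*Proof.* Put $m(t)=\int_x^t\sigma$. For a test function $\varphi$ we have $\langle|D|v,\varphi(\cdot/r)\rangle=O(1/r)$, because $v\in L^1$. Hence $m(t)\to\pm\infty$ as $t\to\pm\infty$. For $k\in\mathbb Z$ let
$$
t_k:=\min\{t:\ m(t)\ge k-\tfrac12\}.
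$$
Since $\sigma\le1$, we have $t_{k+1}-t_k\ge1$ and $|t_k-x|\ge\frac12$.

If $t_k$ lies in the cell of a node $\xi$, set $\lambda_k=\xi$. Otherwise set $\lambda_k=t_k$. A cell contains at most one $t_k$, so $Z:=\{\lambda_k\}$ is an increasing, $\frac12$-separated sequence.

Suppose that $t_k$ lies in no cell. Then $\kappa=0$ on a left neighbourhood of $t_k$, whereas $\sigma$ has positive integral over every left neighbourhood. By (2.1) and continuity, $v(t_k)=0$. This proves (a).

If $v<h$ on the whole cell of $\xi$, then $\sigma=1$ there, so the cell contains some $t_k$ and $\xi\in Z$. Hence for $\xi\in X\setminus Z$ there is a point $t^*$ with $|t^*-\xi|\le\frac12$ and $v(t^*)=h$. A shift by at most $\frac12$ changes $P_1$ by a factor less than $2$. As $h-v\ge0$,
$$
h-v(\xi)\le\pi+P_1*(h-v)(\xi)\le\pi+2\,P_1*(h-v)(t^*)\le3\pi.
$$
This proves (b).

To construct $S$, consider the continuous function
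$$
u(z):=\delta|y|-(P_{|y|}*v)(t). \tag{2.3}
$$
It is subharmonic, with Riesz measure $\sigma\,dt$ on $\mathbb R$. Define $\psi(t)=k-m(t)$ for $\lambda_k\le t<\lambda_{k+1}$. Since $|\lambda_k-t_k|\le\frac12$, we have $|\psi|\le1$. Put
$$
g(z):=-\int_{\mathbb R}\psi(s)\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)ds.
$$
Integration by parts shows that $\frac1{2\pi}\Delta\operatorname{Re}g=d\psi$, which is the counting measure of $Z$ minus $\sigma\,dt$. So there is an entire function $S$ with the required zeros and
$$
\log|S(z)|=u(z)+\operatorname{Re}g(z)-\operatorname{Re}g(x+iT).
$$
The right side is even in $y$.

In the upper half-plane $|\operatorname{Im}g|\le\pi$, so the Schwarz–Pick lemma gives $|g'(z)|\le2/y$. Integrating along the hyperbolic geodesic from $x+iT$ to $z$ yields
$$
\bigl|\log|S(z)|-u(z)\bigr|\le2\log\frac{(t-x)^2+y^2+T^2}{yT},\qquad y>0. \tag{2.4}
$$
Since $|u(t+i)+v(t)|\le2\pi$, this proves (c) for $y=1$.

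For $y>0$, differentiation gives
$$
\partial_y\log|S|=\pi P_y*(\sigma\,dt+d\psi)=\sum_{\lambda\in Z}\frac y{|z-\lambda|^2}.
$$
By the separation of $Z$, it follows that for $0\le y\le1$
$$
\frac{|S(z)|^2}{|S(t+i)|^2}=\prod_{\lambda\in Z}\frac{(t-\lambda)^2+y^2}{(t-\lambda)^2+1}\asymp\min\{1,\operatorname{dist}(z,Z)\}^2.
$$
This proves (c). Since $v$ is bounded, (d) follows from (c) and (2.4). $\square$

For $0<\eta<\delta$ we take $T=\pi/\eta$ and
$$
\Psi(z):=\operatorname{sinc}^5\Bigl(\frac{z-x}{5T}\Bigr),\qquad\text{so that}\quad\Psi(x)=1,\quad|\Psi(z)|\le\frac{Ce^{\eta|y|}}{(1+|z-x|/T)^{5}}.
$$

**Theorem 2.4 (Upper bound).** *There is a linear method whose error at $x$ is at most $C\eta^{-5}e^{-v_{\delta+\eta}(x)}$.*

*Proof.* Write $v=v_{\delta+\eta}$. Every $f$ in the unit ball of $\mathcal B_\delta$ satisfies $|f(z)|\le e^{\delta|y|}$. If $\delta+\eta\ge\pi$, then $v=0$ and the zero method suffices.

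Otherwise apply Lemma 2.3 with bandwidth $\delta+\eta$. If $x\in Z$, then $x\in X$ by (a), and $\tilde f(x)$ has error at most $\varepsilon\le e^{-v(x)}$.

Let $x\notin Z$. By (d), the function $f(z)\Psi(z)/\bigl(S(z)(z-x)\bigr)$ is $O(|z|^{-2})$ on the boundaries of large squares that stay at distance at least $\frac14$ from $Z$. The residue theorem gives
$$
f(x)=\sum_{\lambda\in Z}w_\lambda f(\lambda),\qquad w_\lambda:=\frac{\Psi(\lambda)S(x)}{S'(\lambda)(x-\lambda)}.
$$
By (c),
$$
|w_\lambda|\le\frac{C\,T^4\,e^{v(\lambda)-v(x)}}{\langle\lambda\rangle\,(1+|x-\lambda|)}.
$$
We use the method
$$
\mathcal A(\tilde f):=\sum_{\lambda\in Z\cap X}w_\lambda\tilde f(\lambda).
$$
On $Z\cap X$ we have $\varepsilon e^{v(\lambda)}\le1$. On $Z\setminus X$ we have $|f(\lambda)|e^{v(\lambda)}\le1$ by (a). The error is therefore at most
$$
C\,T^4e^{-v(x)}\sum_{\lambda\in Z}\frac1{\langle\lambda\rangle(1+|x-\lambda|)}\le C\,T^4\log(2T)\,e^{-v(x)}.\qquad\square
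$$

### 2.3. Lower bound

**Theorem 2.5 (Lower bound).** *There is $f\in\mathcal B_\delta$ with $\|f\|_2\le1$, $\sum_{\xi\in X}|f(\xi)|^2\le\varepsilon^2$, and*
$$
|f(x)|\ge c\,\eta^{5}\min\{1,\operatorname{dist}(x,X)\}\,e^{-v_{\delta-\eta}(x)}.
$$

*Proof.* Apply Lemma 2.3 with bandwidth $\delta-\eta$. Write $v=v_{\delta-\eta}$ and put $F=S\Psi$. By (c) and (d), $F$ has exponential type at most $\delta$, and
$$
|F(t)|\le CT^2e^{-v(t)}\langle t\rangle^{-1},\qquad t\in\mathbb R.
$$
Hence $F\in\mathcal B_\delta$ and $\|F\|_2\le CT^{5/2}$.

At a node $\xi$, either $F(\xi)=0$, or $e^{-v(\xi)}\le C\varepsilon$ by (b). So $\sum_\xi|F(\xi)|^2\le CT^5\varepsilon^2$. By (a) and (c),
$$
|F(x)|\ge cT^{-2}\min\{1,\operatorname{dist}(x,X)\}\,e^{-v(x)}.
$$
Take $f=cT^{-5/2}F$. $\square$

### 2.4. Sharp estimates

**Theorem 2.6 (Sharp rate).** *Let $X\subset\mathbb R$ be any nonempty set, finite or infinite, whose points are at least $1$ apart. Then (1.3) holds for all $0<\eta<\delta\le\pi$, $0\le\varepsilon<1$ and $x\in\mathbb R$.*

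*Proof.* Let $X$ be finite. The upper bound is Theorem 2.4. The functions $\pm f$ of Theorem 2.5 are both consistent with zero data, so every method has error at least $|f(x)|$.

If $X$ is infinite, exhaust it by finite subsets. Their minimizers increase, by Lemma 2.2. The upper bound passes to the limit because a method may ignore data. For the lower bound, take a weak limit point in $\mathcal B_\delta$ of the functions given by Theorem 2.5. $\square$

**Corollary 2.7.**

(i) *If $X$ has $N$ points, then for all $\varepsilon$ and $x$,*
$$
c\,(\delta/N)^5\min\{1,\operatorname{dist}(x,X)\}\le\rho_{X,\delta,\varepsilon}(x)\,e^{v_\delta(x)}\le C\,(N/\delta)^5.
$$

(ii) *For any $X$ as in Theorem 2.6, any $x\notin X$, and almost every $\delta\in(0,\pi)$,*
$$
\log\rho_{X,\delta,\varepsilon}(x)=-v_\delta(x)+O\bigl(\log\log(1/\varepsilon)\bigr),\qquad\varepsilon\to0.
$$

*Proof.* For (i), take $\eta=\delta/(2N)$. Lemma 2.2 gives $v_{\delta-\eta}-v_{\delta+\eta}\le8$.

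For (ii), first let $h=j$ be an integer and let $\eta=j^{-3}$. The function $\delta\mapsto v_\delta(x)$ is monotone with values in $[0,j]$. So for $\delta_0>\eta$, the integral of $v_{\delta-\eta}(x)-v_{\delta+\eta}(x)$ over $\delta\in[\delta_0,\pi]$ is at most $2j^{-2}$. These bounds are summable, so the difference tends to $0$ for almost every $\delta$. For general $h$, take $j=\lceil h\rceil$ and use Lemma 2.2(i). $\square$

**Corollary 2.8 (Limiting density).** *Let $X_n\subset[-Kn,Kn]$ be nonempty sets with a common positive separation. Suppose that:*

- *the counting measure of $X_n/n$, divided by $n$, tends weakly to $\kappa_\infty\,dt$;*
- *$n^{-1}\log(1/\varepsilon_n)\to h_\infty\in(0,\infty]$;*
- *$x_n/n\to t$ and $\inf_n\operatorname{dist}(x_n,X_n)>0$.*

*Then $n^{-1}\log\rho_{X_n,\delta,\varepsilon_n}(x_n)\to-V(t)$, where $V$ solves (1.2) with $\kappa_\infty$ and $h_\infty$.*

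*Proof.* The statement is invariant under dilation, so assume that the separation is $1$. Let $v_n,\kappa_n,h_n$ belong to $X_n$ and $\varepsilon_n$. Then $V_n(s)=v_n(ns)/n$ minimizes the functional $\mathcal J_n$ with density $\kappa_n(ns)$ and obstacle $h_n/n$.

By (2.2), the $V_n$ are bounded in $H^{1/2}\cap L^1$. Since $|P_y*V_n-V_n|\le\pi y$, they are also uniformly bounded and equicontinuous. If $V^*$ is a locally uniform limit of a subsequence, then along it, for every admissible $w$,
$$
\mathcal J(V^*)\le\liminf\mathcal J_n(V_n)\le\limsup\mathcal J_n(\min\{w,h_n/n\})\le\mathcal J(w).
$$
Hence $V^*=V$, and Corollary 2.7(i) finishes the proof. $\square$

In particular, let about $2n$ separated nodes have limiting density $1$ on $[-n,n]$, as jittered and periodic nonuniform nodes do. By (4.2) below, the optimal error at the centre, from exact data, is $\tan^{2n}(\delta/4)\,e^{o(n)}$. This is exponentially smaller than the bounds in [5, 18].

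**Remark (Relation to uniqueness theory).** Khabibullin [6] describes the zero subsequences of Bernstein spaces through the boundedness of $\sum_\xi\varphi(\xi)-\frac\delta\pi\int\varphi$ on a class of test functions $\varphi$. That is a qualitative counterpart of the case $\varepsilon=0$. Some loss in (1.3) is unavoidable: for $X=J_n$ and $\delta=\pi$ we have $v_\delta=0$, while the error is of order $n^{-1/2}$. The proofs show that (1.3) also holds when the noise is measured in $\ell^2$, and when the unit ball of $\mathcal B_\delta$ is replaced by the functions of type at most $\delta$ that are bounded by $1$ on $\mathbb R$.

## 3. Sharp rate for exact nonuniform oversampling

Now let $\varepsilon=0$ and $\delta>0$, and let $X=\{x_1<\dots<x_N\}$ be any finite set.

### 3.1. Upper bound

For $a<x_1$ and $b>x_N$, put $E=\mathbb R\setminus(a,b)$ and $\Omega=\mathbb C\setminus E$. On $\Omega$ define
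$$
s(z)=\sqrt{(z-a)(b-z)},\qquad\chi(z)=\sqrt{\frac{z-a}{b-z}},\qquad G(z)=e^{\delta s(z)}\prod_{j=1}^N\frac{\chi(z)-\chi(x_j)}{\chi(z)+\chi(x_j)}, \tag{3.1}
$$
where both roots have positive real part. The zeros of $G$ are the nodes, and they are simple. The boundary values $G_\pm$ on $E$ have modulus $1$, and
$$
\log|G(z)|-\delta|y|\to0\qquad\text{as }z\to\infty. \tag{3.2}
$$

**Lemma 3.1 (An explicit formula).** *For $f\in\mathcal B_\delta$ and $a<x<b$,*
$$
\Bigl|f(x)-\sum_{j=1}^N\frac{f(x_j)\,G(x)}{G'(x_j)(x-x_j)}\Bigr|\le\frac{|G(x)|}\pi\Bigl(\frac1{x-a}+\frac1{b-x}\Bigr)^{1/2}\|f\|_2. \tag{3.3}
$$

*Proof.* By the Riemann–Lebesgue lemma, $f(z)e^{-\delta|y|}\to0$ at infinity. So $f/G\to0$ by (3.2). Cauchy's formula in $\Omega$ gives
$$
\frac{f(z)}{G(z)}-\sum_j\frac{f(x_j)}{G'(x_j)(z-x_j)}=\frac1{2\pi i}\int_E\Bigl(\frac1{G_+(r)}-\frac1{G_-(r)}\Bigr)\frac{f(r)}{r-z}\,dr. \tag{3.4}
$$
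Now apply the Cauchy–Schwarz inequality. $\square$

### 3.2. Lower bound

Write $s_j=s(x_j)$. For the rest of this section we choose $a$ and $b$ so that
$$
\sum_j\frac1{s_j}=\delta,\qquad\sum_j\frac{x_j}{s_j}=\delta\,\frac{a+b}2. \tag{3.5}
$$
There is exactly one such choice. Indeed, with $p=(a+b)/2$ and $q=-ab$, these are the critical point equations of
$$
2\sum_j\bigl(q+2px_j-x_j^2\bigr)^{1/2}-\delta(q+p^2).
$$
This function is strictly concave and tends to $-\infty$ as $b-a\to\infty$. Its $q$-derivative is $+\infty$ on the boundary of its domain, so its maximum is interior.

The $j$th factor in (3.1) has logarithmic derivative $s_j/\bigl(s(z)(z-x_j)\bigr)$. Also $s'=(p-z)/s$ and $s(z)^2-s_j^2=(z-x_j)(2p-z-x_j)$. Combining these with (3.5) gives
$$
\frac{G'(z)}{G(z)}=s(z)\sum_j\frac1{s_j(z-x_j)}. \tag{3.6}
$$
Hence $\log|G|$ is subharmonic in $\mathbb C$. Its Riesz measure is the counting measure of $X$ plus $d\mu=\tau\,dt$, where
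$$
\tau(t)=\frac1\pi\sum_j\frac{\sqrt{(t-a)(t-b)}}{s_j\,|t-x_j|},\qquad t\in E. \tag{3.7}
$$

We say that $X$ is *oversampled at scale $\ell$* if every interval $(t,t+\ell]\subset[x_1,x_N]$ contains at least $\delta\ell/\pi$ nodes. If consecutive nodes are at most $\pi/\delta$ apart, this holds with $\ell=\pi/\delta$.

**Lemma 3.2.** *If $X$ is oversampled at scale $\ell$, then $|G(z)|\le e^{16\delta\ell+\delta|y|}$ for all $z$.*

*Proof.* Put $w=\log|G|-\delta|y|$ and $M=\max_{\mathbb R}w=w(t_0)\ge0$. By (3.2) and the maximum principle, $w\le M$ everywhere. By (3.6), $|G|$ increases to $1$ on $[x_N,b]$ and decreases from $1$ on $[a,x_1]$. So $w\le0$ on $\mathbb R\setminus[x_1,x_N]$.

Each $(z-x_j)/s(z)$ is a positive combination of $\chi$ and $-1/\chi$, so it has positive imaginary part for $y>0$. By (3.6), $|G(t+iy)|$ increases with $y\ge0$. Thus
$$
w(t)\le w(t+i\ell)+\delta\ell,\qquad t\in\mathbb R. \tag{3.8}
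$$
If $t\le x_1+\ell$ or $t\ge x_N-\ell$, then $\mathbb R\setminus[x_1,x_N]$ has harmonic measure at least $\frac14$ at $t+i\ell$. For such $t$, (3.8) gives $w(t)\le\frac34M+\delta\ell$.

Let $\bar w(z)=\ell^{-1}\int_0^\ell w(z+r)\,dr$. This function is continuous, harmonic off $\mathbb R$, and tends to $0$ at infinity. By oversampling, it is subharmonic across $(x_1,x_N-\ell)$. On the rest of $\mathbb R$ it is at most $\frac34M+\delta\ell$. Hence $\bar w\le\frac34M+\delta\ell$ everywhere.

On the other hand, $M-w(t_0+i\ell)\le\delta\ell$ by (3.8). Harnack's inequality for $M-w$ then gives $\bar w(t_0+i\ell)\ge M-3\delta\ell$. Therefore $M\le16\delta\ell$. $\square$

Starting from $a$ and from $b$, divide $E$ into intervals $I$ with $\mu(I)=1$. Set
$$
\lambda_I:=\int_It\,d\mu,\qquad\zeta_I:=\lambda_I-i|I|,\qquad d(x):=\min_I\bigl(|I|+\operatorname{dist}(x,I)\bigr).
$$

**Lemma 3.3.** *For all real $x$ and all $I$,*
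$$
\int_I\log^+\frac{|I|}{|x-t|}\,d\mu(t)\le C,\qquad\sum_I\frac{|I|^2}{|x-\zeta_I|^2}\le C,\qquad\sum_I\frac{|I|}{|x-\zeta_I|^2}\asymp\frac1{d(x)}. \tag{3.9}
$$
*Moreover, $d(x)\asymp\min\{x-a,b-x\}$ on $[x_1,x_N]$.*

*Proof.* We treat $[b,\infty)$; the other half-line is symmetric. For each term of (3.7) at $t=b+r$, the derivative of its logarithm with respect to $\log r$ is
$$
\frac12+\frac r{2(t-a)}-\frac r{t-x_j}\in\Bigl[-\frac12,\frac12\Bigr].
$$
So $r^{1/2}\tau(b+r)$ increases and $r^{-1/2}\tau(b+r)$ decreases. It follows that
$$
\frac12\le\frac{r\,\tau(b+r)}{\mu([b,b+r])}\le\frac32.
$$
Write $I_k=[b+r_{k-1},b+r_k]$, with $r_0=0$. Integration gives
$$
(k/l)^{2/3}\le r_k/r_l\le(k/l)^2,\qquad k\ge l\ge1. \tag{3.10}
$$
Hence $|I_k|\asymp r_k/k$, and neighbouring intervals have comparable lengths. Also $\tau\le C/|I_k|$ on $I_k$ for $k\ge2$, and $\tau(b+r)\le C(rr_1)^{-1/2}$ on $I_1$. This proves the first estimate.

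Let $x\in I_l$, with $l=0$ if $x<b$. For $|k-l|\ge2$, (3.10) gives
$$
\operatorname{dist}(x,I_k)\ge c|I_k|\min\{k,|k-l|\}.
$$
This proves the second estimate.

For $t\in I$ we have $|x-\zeta_I|\ge c\,(d(x)+|x-t|)$. So the third sum is at most $C\int_{\mathbb R}(d(x)+|x-t|)^{-2}dt\le C/d(x)$. For the reverse inequality, start with an interval that attains the minimum in $d(x)$. Add its successors, moving away from $(a,b)$, until the total length first reaches $d(x)$. Since neighbours are comparable, the corresponding points $\zeta_I$ all lie within $Cd(x)$ of $x$. These intervals contribute at least $c/d(x)$.

Finally, put $\gamma=b-x_N$. The last term of (3.7) gives
$$
\tau(b+r)\ge\frac{\sqrt{r/\gamma}}{\pi(r+\gamma)},
$$
so $r_1\le C\gamma$. Thus $\operatorname{dist}(x,E)\le d(x)\le C(b-x)$ on $[x_1,x_N]$, and likewise $d(x)\le C(x-a)$. $\square$

**Lemma 3.4.** *There is an entire function $\mathcal E$, with simple zeros exactly at the $x_j$ and the $\zeta_I$, such that $|\mathcal E(z)|\asymp|G(z)|$ for $y\ge0$ and*
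$$
\frac{|\mathcal E(z)|}{|\mathcal E(\bar z)|}=\prod_I\frac{|z-\zeta_I|}{|z-\bar\zeta_I|}. \tag{3.11}
$$

*Proof.* Put $e_I(z)=\log|z-\zeta_I|-\int_I\log|z-r|\,d\mu(r)$. We claim that for $y\ge0$
$$
|e_I(z)|\le C\,\frac{|I|\,(|I|+|y|)}{|z-\zeta_I|^2}. \tag{3.12}
$$
If $|z-\zeta_I|\le4|I|$, this follows from the first estimate in (3.9). Otherwise expand $\log|z-r|$ about $r=\lambda_I$. The linear term integrates to zero, and $|z-\zeta_I|^2-|z-\lambda_I|^2=|I|(|I|+2y)$. This gives (3.12), and in this second case the sign of $y$ is irrelevant.

Since $\tau\to\delta/\pi$ at infinity, the lengths $|I|$ are bounded. So the tails of $\sum_Ie_I$ converge locally uniformly in $\mathbb C$. For $y\ge0$ and $r\in I$ we have $|z-r|\le3|z-\zeta_I|$, whence $\sum_I|I|\,y\,|z-\zeta_I|^{-2}\le9\pi$. Together with (3.9), this gives $\sum_I|e_I|\le C$ for $y\ge0$.

The Riesz measure of $\log|G|+\sum_Ie_I$ consists of unit masses at the $x_j$ and the $\zeta_I$. So this function equals $\log|\mathcal E|$ for some entire $\mathcal E$. Identity (3.11) follows from $|G(\bar z)|=|G(z)|$. $\square$

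### 3.3. Sharp estimates

We use the following facts from [1]. Write $g^*(z)=\overline{g(\bar z)}$. Let $\mathcal E_0$ be entire, without real zeros, and with $|\mathcal E_0(z)|>|\mathcal E_0(\bar z)|$ for $y>0$. The entire functions $g$ for which $g/\mathcal E_0$ and $g^*/\mathcal E_0$ lie in the Hardy space $H^2$ of the upper half-plane form a Hilbert space $\mathcal H(\mathcal E_0)$, with norm $\|g/\mathcal E_0\|_2$. Evaluation at a real point $x$ has squared norm
$$
\frac1\pi|\mathcal E_0(x)|^2\,\partial_y\log|\mathcal E_0(x+iy)|\Big|_{y=0}.
$$

**Theorem 3.5 (Sharp rate for nonuniform oversampling).** *Let $X$ be oversampled at scale $\ell$. Then for all $x\in\mathbb R$,*
$$
c\,e^{-16\delta\ell}\,\frac{|G(x)|}{\sqrt{d(x)}}\le\rho_{X,\delta,0}(x)\le C\,\frac{|G(x)|}{\sqrt{d(x)}}.
$$
*At every $x\in[x_1,x_N]$, the formula in (3.3) has worst-case error at most $Ce^{16\delta\ell}\rho_{X,\delta,0}(x)$.*

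*Proof.* By orthogonal projection [11], $\rho_{X,\delta,0}(x)$ is the norm of evaluation at $x$ on $\mathcal N=\{f\in\mathcal B_\delta:f|_X=0\}$. Let $Q(z)=\prod_j(z-x_j)$ and $\mathcal E_0=\mathcal E/Q$. By (3.11), the space $\mathcal H(\mathcal E_0)$ is defined.

If $f\in\mathcal N$, then (3.4) expresses $f/G$ as the Cauchy integral of a function of $L^2$ norm at most $2\|f\|_2$. By Lemma 3.4, $f/\mathcal E\in H^2$ with norm at most $C\|f\|_2$. The same holds for $f^*$. So $f/Q\in\mathcal H(\mathcal E_0)$.

Conversely, let $f/Q\in\mathcal H(\mathcal E_0)$. By Lemmas 3.2 and 3.4, both $e^{i\delta z}f$ and $e^{i\delta z}f^*$ lie in $H^2$. Hence $f\in\mathcal N$, and $\|f\|_2\le Ce^{16\delta\ell}\|f/\mathcal E\|_2$.

Thus $\mathcal N=Q\,\mathcal H(\mathcal E_0)$ with equivalent norms. With respect to the norm $\|f/\mathcal E\|_2$, evaluation at $x$ has squared norm
$$
\frac{|\mathcal E(x)|^2}\pi\sum_I\frac{|I|}{|x-\zeta_I|^2}\asymp\frac{|G(x)|^2}{d(x)},
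$$
by (3.11) and (3.9). The last assertion follows from Lemmas 3.1 and 3.3. $\square$

## 4. Optimal recovery from equispaced samples

We centre the nodes. Let $n=N/2$ and
$$
X_N=\{-n+\tfrac12,\,-n+\tfrac32,\,\dots,\,n-\tfrac12\},\qquad k=\sin\frac\delta2,\qquad k'=\cos\frac\delta2.
$$
Then $\kappa$ is the indicator function of $(-n,n]$.

### 4.1. The extrapolation horizon

Let $0<\delta<\pi$, and write $\operatorname{arcosh}_+r=\operatorname{arcosh}\max\{r,1\}$. For $0<A\le1+\cos\delta$ define
$$
V_A(t):=\int_{|t|}^\infty\operatorname{arcosh}_+\Bigl|\cos\delta+\frac A{r^2-1}\Bigr|\,dr,\qquad\beta_A:=\Bigl(1+\frac A{1-\cos\delta}\Bigr)^{1/2}. \tag{4.1}
$$
Then $V_A(t)>0$ exactly when $|t|<\beta_A$. This form of the solution is suggested by Slepian's asymptotics for discrete prolate sequences [16].

For $A=1+\cos\delta$ we have $\beta_A=1/k$. With $q=\sqrt{1-k^2t^2}$, differentiation verifies that
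$$
V_A(t)=2\log\frac{q+k'}k-2t\log(q+k't)-(1-t)\log|1-t^2|,\qquad0\le t\le1/k.
$$
In particular,
$$
V_{1+\cos\delta}(0)=2\log\cot\frac\delta4,\qquad V_{1+\cos\delta}(1)=2\log\csc\frac\delta2. \tag{4.2}
$$
As $A$ increases, $V_A(0)$ increases continuously and strictly from $0$ to $2\log\cot(\delta/4)$. So there is a unique $A$ with
$$
V_A(0)=\min\Bigl\{\frac1n\log\frac1\varepsilon,\ 2\log\cot\frac\delta4\Bigr\}. \tag{4.3}
$$

**Lemma 4.1.** *For $X=X_N$ and this $A$, the minimizer of (1.2) is $v(t)=nV_A(t/n)$.*

*Proof.* Put $\zeta(z)=\cos\delta+A/(z^2-1)$. In the upper half-plane, $\zeta$ is real only on the imaginary axis, and there it lies in $(-1,1)$. So $p=\arccos\zeta$ is analytic, with $0<\operatorname{Re}p<\pi$. Moreover $p=\delta+O(z^{-2})$, $p(-\bar z)=\overline{p(z)}$, and $\operatorname{Im}p>0$ in the first quadrant.

The bounded harmonic function $\operatorname{Im}\int_z^\infty(p-\delta)$ therefore has boundary values $V_A$. Taking its normal derivative gives
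$$
\sigma(nt):=\frac{\delta+|D|v(nt)}\pi=\frac{\operatorname{Re}p(t+i0)}\pi\in[0,1].
$$
Let $\alpha=\bigl(1-A/(1+\cos\delta)\bigr)^{1/2}$. There are four ranges of $t$.

- If $|t|>\beta_A$, then $v(nt)=0$ and $\sigma\ge0=\kappa$.
- If $1<|t|<\beta_A$, then $\zeta>1$, so $\sigma=0=\kappa$.
- If $\alpha<|t|<1$, then $\zeta<-1$, so $\sigma=1=\kappa$.
- If $|t|<\alpha$, then $\sigma\le1=\kappa$. This range is nonempty only when $A<1+\cos\delta$, and then $v(nt)=nV_A(0)=h$.

Hence $\mathcal J(w)-\mathcal J(v)\ge\pi\int(\sigma-\kappa)(w-v)\ge0$ for every admissible $w$. $\square$

Corollary 2.7(i) now gives the following result.

**Theorem 4.2 (Sharp exponent for equispaced samples).** *Let $0<\delta<\pi$, $N\ge1$ and $0\le\varepsilon<1$, and define $A$ by (4.3). If $\operatorname{dist}(x,X_N)\ge\frac14$, then*
$$
\bigl|\log\rho_{X_N,\delta,\varepsilon}(x)+nV_A(x/n)\bigr|\le C\log(2\pi N/\delta).
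$$

Exponential accuracy thus ends at $|x|=n\beta_A$. For $\varepsilon\le\tan^N(\delta/4)$, and in particular for exact data, this point lies $N(\csc(\delta/2)-1)/2$ beyond the last cell. So the range that Landau [9] proved sufficient is also necessary.

**Corollary 4.3 (The infinite past).** *Estimate (1.4) holds with $\Theta_\delta(\theta)=0$ for $\theta\ge1$ and*
$$
\Theta_\delta(\theta)=\frac2\pi\Bigl[\arcsin\bigl(k'\sqrt{1-\theta}\bigr)-\frac{k'}k\,\theta\operatorname{arsinh}\bigl(k\sqrt{1/\theta-1}\bigr)\Bigr],\qquad0<\theta\le1.
$$

*Proof.* Fix $h<\infty$ and let $N\to\infty$. Then $A\to0$, and $nV_A(0)=h$ for large $N$. Substituting $r=1+Au/2$ in (4.1) and using dominated convergence gives
$$
\frac2AV_A(0)\to\int_{\mathbb R}\operatorname{arcosh}_+\Bigl|\cos\delta+\frac1u\Bigr|\,du=\frac\pi{\sin\delta}.
$$
To evaluate the integral, apply Cauchy's theorem on large upper half-discs to
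$$
\arccos(\cos\delta+1/z)-\delta=-\frac1{z\sin\delta}+O(z^{-2}),
$$
and take imaginary parts. It follows that $nA/2\to h\sin\delta/\pi=(1-\cos\delta)L$.

In centred coordinates, the point $x$ becomes $n+x-\frac12$. The same substitution shows that the minimizers converge there to $F(x-\frac12)$, where
$$
F(t)=\int_{\min\{t,L\}}^L2\operatorname{arsinh}\bigl(k\sqrt{L/r-1}\bigr)\,dr=h\,\Theta_\delta(t/L).
$$
The second equality is checked by differentiating in $t$.

Differentiation under the integral gives $|\partial_kF|\le2L/k$ and $|\partial_LF|\le\pi$. So changing $\delta$ by $1/h$ changes $F$ by $O_\delta(1)$. Also $F(x-\frac12)-F(x)=O_\delta(\log h)$ for $x\ge1$. Now apply Theorem 2.6 with $\eta=1/h$. $\square$

The value $\Theta_\delta(0+)=1-\delta/\pi$ agrees with the Kolmogorov–Szegő formula for one-step prediction.

### 4.2. Optimal regularized Shannon formulas

Let $0<\delta\le\pi$. We apply Lemma 3.1 with the explicit endpoints $b=-a=R:=n/k$. Then $s(t)=\sqrt{R^2-t^2}$ and
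$$
G(t)=e^{\delta s(t)}\prod_{\xi\in X_N}\frac{t-\xi}{B(t,\xi)},\qquad B(t,\xi):=\frac{R^2-t\xi+s(t)s(\xi)}R.
$$
Define
$$
W(t):=\frac{e^{-\delta s(t)}\prod_{\xi\in X_N}B(t,\xi)}{\Gamma(n+\frac12+t)\,\Gamma(n+\frac12-t)}.
$$
We have $\prod_\xi(t-\xi)=\Gamma(t+n+\frac12)/\Gamma(t-n+\frac12)$. The reflection formula therefore gives $\pi G(t)W(t)=\sin\pi(t-n+\frac12)$. So the formula in (3.3) becomes
$$
\mathcal Sf(x)=\sum_{\xi\in X_N}f(\xi)\operatorname{sinc}(x-\xi)\,\frac{W(\xi)}{W(x)}, \tag{4.4}
$$
with removable singularities filled in by continuity.

When $x$ ranges over an open interval of length $1$, the difference $x-\xi$ determines both $x$ and $\xi$. Thus (4.4) is a regularized Shannon formula, with the piecewise analytic window $\phi(x-\xi)=W(\xi)/W(x)$.

Let $v$ be the minimizer for $X_N$ and $\varepsilon=0$. It is $nV_{1+\cos\delta}(\cdot/n)$ if $\delta<\pi$, and $0$ if $\delta=\pi$.

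**Lemma 4.4.** *If $|t|<n$, then*
$$
\frac1{2\pi}\,e^{v(t)}\le W(t)\le\frac2\pi\,e^{v(t)}.
$$
*If $|t-n|\le\frac12$ and $t<R$, then $|G(t)|\le Ce^{-v(t)}$.*

*Proof.* First,
$$
-v(t)=\delta s(t)+\int_{-n}^n\log\frac{|t-\xi|}{B(t,\xi)}\,d\xi,\qquad|t|<R. \tag{4.5}
$$
To see this, compare the function (2.3) with $\delta\operatorname{Re}s(z)+\int_{-n}^n\log|(z-\xi)/B(z,\xi)|\,d\xi$. By the proof of Lemma 4.1, or directly if $\delta=\pi$, they have the same Riesz measure in $\Omega$. Both vanish on $E$, and both are $\delta|y|+o(1)$ at infinity. So they coincide.

Next, $2RB(t,\xi)=\bigl(\sqrt{(R+t)(R-\xi)}+\sqrt{(R-t)(R+\xi)}\bigr)^2$. Hence $\log B$ is concave in $\xi$. Since sums of log-convex functions are log-convex, $\log B-\log(R^2-\xi^2)$ is convex in $\xi$. As $R\ge n$, so is $\log B-\log(n^2-\xi^2)$.

We use the standard bounds
$$
\sqrt\pi\,(r/e)^r\le\Gamma(r+\tfrac12)\le\sqrt{2\pi}\,(r/e)^r,\qquad r\ge0. \tag{4.6}
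$$
The midpoint rule overestimates integrals of concave functions and underestimates those of convex ones. So its error for $\log B$ lies between $0$ and its error for $\log(n^2-\xi^2)$:
$$
0\le\sum_{\xi\in X_N}\log B(t,\xi)-\int_{-n}^n\log B(t,\xi)\,d\xi\le2\log\frac{\Gamma(N+\frac12)}{\sqrt\pi\,(N/e)^N}\le\log2. \tag{4.7}
$$

Put $Y(t)=\exp\int_{-n}^n\log|t-\xi|\,d\xi$. For $|t|<n$, (4.6) shows that the denominator of $W(t)$ lies between $\pi Y(t)$ and $2\pi Y(t)$. For $|t-n|\le\frac12$, it shows that
$$
\prod_\xi|t-\xi|\le\Gamma(t+n+\tfrac12)\le CY(t).
$$
Both claims now follow from (4.5) and (4.7). $\square$

After a translation, the two parts of the next theorem are the two settings of (1.1).

**Theorem 4.5 (Optimal regularized Shannon formulas).** *Let $f\in\mathcal B_\delta$ with $\|f\|_2\le1$.*

(i) *Let $n\ge1$ be an integer, $0<\delta\le\pi$ and $|x|\le\frac12$. Then*
$$
|f(x)-\mathcal Sf(x)|\le\frac3{2\sqrt n}\tan^{2n+1/2}\frac\delta4,\qquad0<\frac{W(\xi)}{W(x)}\le4\quad(\xi\in X_N).
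$$
*Consequently, data errors $(\nu_\xi)$ change $\mathcal Sf(x)$ by at most*
$$
\min\bigl\{4\|\nu\|_{\ell^2},\ C\log(2n)\|\nu\|_{\ell^\infty}\bigr\}.
$$

(ii) *Let $N\ge1$ and $0<\delta<\pi$, and suppose that $R\ge n+1$. For $x$ in the unit interval that starts at the last node,*
$$
|f(x)-\mathcal Sf(x)|\le C\sqrt\delta\,\sin^N\frac\delta2.
$$
*If $R<n+1$, the zero method satisfies the same bound.*

*Proof.* (i) The function $v$ is even and nonincreasing on $[0,\infty)$, and $|\xi|\ge|x|$. So Lemma 4.4 gives the bound on the window. The stability bounds follow from $\sum_\xi\operatorname{sinc}^2(x-\xi)\le1$ and $\sum_\xi|\operatorname{sinc}(x-\xi)|\le C\log(2n)$.

For $0\le t<\frac12$, (4.1) gives $|v'(t)|\le\log\frac{1+t}{1-t}\le\pi\tan\pi t$. By Lemma 4.4 and (4.2),
$$
|G(x)|\le2\cos(\pi x)\,e^{-v(x)}\le2e^{-v(0)}=2\tan^{2n}\frac\delta4.
$$
Since $R\ge1$,
$$
\frac1{R+x}+\frac1{R-x}\le\frac8{3R}\le\frac{16}{3n}\tan\frac\delta4.
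$$
Lemma 3.1 now gives the error bound, with constant $8/(\pi\sqrt3)<\frac32$.

(ii) Here $|x-n|\le\frac12$. The hypothesis $R\ge n+1$ means $n(1-k)\ge k$. As $n\ge\frac12$, we get $nk'^2\ge n(1-k)\ge\frac13$.

For $0<r\le\frac12$, (4.1) gives $|v'(n+r)|\le\log(2+2nk'^2/r)$. Integrating, and using Lemma 4.4 and (4.2), we find
$$
|G(x)|\le Ce^{-v(n+1/2)}\le Ck^N\sqrt{nk'^2}.
$$
Also
$$
\frac1{R+x}+\frac1{R-x}\le\frac4{R-n}\le\frac{8k}{nk'^2}.
$$
By Lemma 3.1, the error is at most $Ck^{N+1/2}\le C\sqrt\delta\,k^N$.

If $R<n+1$, then $k^N>(1+1/n)^{-2n}>e^{-2}$, while $|f(x)|\le\sqrt{\delta/\pi}$. $\square$

**Remark (Stability of one-sided formulas).** No linear formula with the accuracy in (ii) can be stable. Fix $\delta<\pi$ and $0<\theta<1$, and suppose that such a formula amplified noise at $x=n+\frac12$ by at most $(1+k')^{\theta N}$. At the noise level $\varepsilon=k^N(1+k')^{-\theta N}$, its error would still be $O(k^N)$. But $\tan(\delta/4)=k/(1+k')$, so (4.3) gives a fixed $A<1+\cos\delta$, and then $V_A(1)<2\log(1/k)$. This contradicts Theorem 4.2 for large $N$. For noisy data, the method of Theorem 2.4 attains the best possible exponent.

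## Data availability

The results are theoretical and use no data.
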